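\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\q}{\mathfrak q}
\newcommand{\km}{k_{\max}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Magnetic steps of any ratio]{Semi-classical eigenvalues under magnetic steps\\ of any ratio and any curvature}
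\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet magnetic Laplacian for a field equal to $1$ on one side of a smooth curve and to $a$ on the other. We obtain semiclassical asymptotics of the low-lying eigenvalues for every $a\in[-1,1)$, with no assumption on the curvature. For $a<0$ they are given, up to $\cO(h^{13/6})$ at worst, by a one-dimensional Dirichlet operator on a slightly modified arc. For $a=0$ we find two terms. For $a>0$ we find an equivalent of the exponentially small distance to the lowest Landau level; its prefactor is a non-integer power of $h$ determined by a harmonic measure.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the bottom of the spectrum of a Schr\"odinger operator whose magnetic field jumps across a curve. Assaad, Helffer and Kachmar \cite{AHK} computed it when the two values of the field have opposite signs and different sizes, and the curvature of the curve has one non-degenerate interior maximum. Our purpose is to remove both restrictions.

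Let $\Om\subset\R^2$ be bounded and simply connected, with $C^\infty$ boundary. Let $\Gamma$, the \emph{magnetic edge}, be a simple $C^\infty$ curve that meets $\partial\Om$ at exactly two points, transversally, and cuts $\Om$ into two parts $\Om_1$ and $\Om_2$. We parametrize $\Gamma$ by an arc length $s$ for which $\Gamma\cap\overline\Om$ corresponds to $[0,L]$. The unit normal $\nu$ points into $\Om_1$, and $k(s)$ is the curvature with respect to $\nu$. We set $\km=\max_{[0,L]}k$, and denote by $\theta_-,\theta_+\in(0,\pi)$ the openings of $\Om_1$ at $s=0$ and $s=L$.

Take $\Fb\in H^1(\Om;\R^2)$ with
\[
\operatorname{curl}\Fb=\mathbf 1_{\Om_1}+a\mathbf 1_{\Om_2},\qquad -1\le a<1 .
\]
Any pair of distinct field values can be brought to this form by scaling and symmetry. Let $\mathcal P_h$ be the operator associated with
\[
\mathcal Q_h(u)=\int_\Om|(h\nabla-i\Fb)u|^2\,dx,\qquad u\in H^1_0(\Om),
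\]
and let $\lambda_1(h)\le\lambda_2(h)\le\dots$ be its eigenvalues. Their behavior as $h\to0$ depends on the sign of $a$.

\subsection*{Case $-1\le a<0$} The straight edge leads to the fiber operators
\[
\mathfrak h_a[\xi]=-\frac{d^2}{d\tau^2}+(\xi+b_a(\tau)\tau)^2,\qquad b_a=\mathbf 1_{\R_+}+a\mathbf 1_{\R_-} .
\]
Their ground state energy $\mu_a(\xi)$ has a unique minimum $\beta_a=\mu_a(\zeta_a)$, with positive normalized ground state $\phi_a$. Put
\[
c_2=\tfrac12\mu_a''(\zeta_a)>0,\qquad M_3=\int_\R b_a^{-1}(\zeta_a+b_a\tau)^3\phi_a^2\,d\tau .
\]
One has $M_3<0$ for $a>-1$, and $M_3=0$ for $a=-1$. Two more real constants will be needed: $G=G(a)$, given in \eqref{eq:G}, and a length $\ell_a(\theta)$, defined in Proposition~\ref{prop:half} by a problem in a half-plane. Let $\Lambda_n(h)$ be the $n$th Dirichlet eigenvalue of
\begin{equation}\label{eq:eff}
-c_2h^2\partial_s^2+h^{3/2}M_3k(s)+h^2Gk(s)^2
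\quad\text{on}\quad\big(h^{1/2}\ell_a(\theta_-),\,L-h^{1/2}\ell_a(\theta_+)\big).
\end{equation}

\begin{theorem}\label{thm:A}
Let $-1\le a<0$ and $A>0$. There are $C,h_0>0$ such that, for $0<h<h_0$ and $1\le n\le Ah^{-1/4}$,
\begin{equation}\label{eq:A}
\big|\lambda_n(h)-\beta_ah-\Lambda_n(h)\big|\le Ch^{1/2}\Big(\big|\Lambda_n(h)-h^{3/2}M_3\km\big|+h^2\Big).
\end{equation}
For fixed $n$, the right-hand side is always $\cO(h^{13/6})$.
\end{theorem}

The error is thus smaller, by a factor $h^{1/2}$, than the height of the eigenvalue above the bottom of the effective potential. In the usual geometries this resolves the splitting.

\begin{corollary}\label{cor:A}
Fix $n\ge1$ and write $\lambda_n(h)=\beta_ah+M_3\km h^{3/2}+\delta_n(h)$.
\begin{enumerate}
\item[(i)] If $a=-1$, or if $-1<a<0$ and $k$ is constant on $[0,L]$, then $\delta_n(h)=\gamma_nh^2+\cO(h^{5/2})$, where $\gamma_n$ is the $n$th Dirichlet eigenvalue of $-c_2\partial_s^2+Gk^2$ on $(0,L)$.
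\end{enumerate}
Now let $-1<a<0$ and $\mathcal M=\{s\in[0,L]:k(s)=\km\}$.
\begin{enumerate}
\item[(ii)] If $\mathcal M=\{s_0\}\subset(0,L)$ and $k_2<0$, where $k_j=k^{(j)}(s_0)$, then with $m=2n-1$,
\[
\delta_n(h)=m\sqrt{\frac{c_2M_3k_2}2}\,h^{\frac74}+\Big[G\km^2+\frac{c_2}{32}\Big((m^2+1)\frac{k_4}{k_2}-\frac{15m^2+7}9\frac{k_3^2}{k_2^2}\Big)\Big]h^2+\cO(h^{\frac94}).
\]
\item[(iii)] If $\mathcal M=\{0\}$ and $k'(0)<0$, then
\[
\delta_n(h)=z_n\big(c_2M_3^2k'(0)^2\big)^{\frac13}h^{\frac53}+d_nh^{\frac{11}6}+\big(d_n'+M_3k'(0)\ell_a(\theta_-)\big)h^2+\cO(h^{\frac{13}6}).
\]
Here $-z_n$ is the $n$th zero of the Airy function, and $d_n,d_n'$ depend only on $a$, $n$ and $k(0),\dots,k'''(0)$.
\item[(iv)] If $\mathcal M$ is an interval of length $L'>0$, then $\delta_n(h)=(c_2\pi^2n^2/L'^2+G\km^2)h^2+o(h^2)$.
\end{enumerate}
In each case, $\lambda_n(h)$ is simple for small $h$.
\end{corollary}

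\subsection*{Case $a=0$} Let $\lambda_n^{\rm D}$ be the eigenvalues of the Dirichlet Laplacian in $\Om_2$. Let $\Theta$ be the decaying solution of $\Theta''=\tau^2\Theta$ on $\R_+$ with $\Theta(0)=1$, and put $\ell_0=-1/\Theta'(0)\approx1.479$.

\begin{theorem}\label{thm:B}
Let $a=0$, and let $\lambda_n^{\rm D}=\dots=\lambda^{\rm D}_{n+m-1}$ have multiplicity $m$. Let $t_1\ge\dots\ge t_m$ be the eigenvalues of the form $e\mapsto\int_{\Gamma\cap\Om}|\partial_\nu e|^2ds$ on its eigenspace. Then
\[
\lambda_{n+j-1}(h)=\lambda_n^{\rm D}h^2-\ell_0t_jh^{5/2}+o(h^{5/2})\qquad(1\le j\le m).
\]
\end{theorem}

\subsection*{Case $0<a<1$} Let $\varphi$ solve $\Delta\varphi=a$ in $\Om_2$ with $\varphi=0$ on $\partial\Om_2$. Its exterior normal derivative $\varrho$ is positive except at the two corners. On $\partial\Om_2$ we define the weight
\begin{equation}\label{eq:W}
W_h=2h\varrho\ \ \text{on }\Sigma:=\partial\Om_2\cap\partial\Om,\qquad W_h=\frac{(1-a)h^2}{2\varrho}\ \ \text{on }\Gamma\cap\Om .
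\end{equation}
The Poisson integral of $\log W_h$ in $\Om_2$ is $(1+\omega)\log h+\omega_0$. Here $\omega(x)\in(0,1)$ is the harmonic measure of $\Gamma$ seen from $x$, and $\omega_0$ is the Poisson integral of $\log W_1$. Let $\mathcal K\subset\Om_2$ be a compact neighborhood of the set where $\varphi$ attains its minimum $\varphi_{\min}$. Let $\sigma_n(h)$ be the $n$th largest eigenvalue of the compact form
\[
v\mapsto\int_{\mathcal K}|v|^2\,h^{-1-\omega}e^{-\omega_0}e^{-2\varphi/h}\,dx
\]
on the Hardy space of $\Om_2$, normed by $\|v\|^2=\int_{\partial\Om_2}|v|^2ds$.

\begin{theorem}\label{thm:C}
Let $0<a<1$ and $n\ge1$. As $h\to0$,
\[
\lambda_n(h)=ah+\frac{1+o(1)}{\sigma_n(h)} .
\]
If $\varphi$ has a unique minimum point $x_0$ and $\Delta_0:=\det\operatorname{Hess}\varphi(x_0)>0$, then
\begin{equation}\label{eq:C}
\lambda_n(h)-ah\sim\frac{2R_0\sqrt{\Delta_0}\,e^{\omega_0(x_0)}}{(n-1)!}\Big(\frac{2\Delta_0R_0^2}a\Big)^{n-1}h^{1-n+\omega(x_0)}\,e^{2\varphi_{\min}/h},
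\end{equation}
where $R_0$ is the conformal radius of $\Om_2$ at $x_0$. In that case $\lambda_n(h)$ is simple for small $h$.
\end{theorem}

\subsection*{Comparison with earlier results}
The main theorem of \cite{AHK} is Corollary~\ref{cor:A}(ii) without the $h^2$ term and with remainder $\cO(h^{15/8})$. We see that the optimal remainder there is $\cO(h^2)$. In that single-well setting, higher terms are also accessible through the quasi-modes of \cite{AHK,FHK}, which follow the Neumann case \cite{FH06}. The case $a=-1$ and the case of a curvature that is constant on all or part of the edge were left open in \cite{AHK}, where multiple eigenvalues were anticipated for constant curvature. They are covered by (i) and (iv).

The closest result to Theorem~\ref{thm:A} is due to Fournais, Helffer, Kachmar and Raymond \cite{FHKR}. For a \emph{closed} edge in the plane and $-1\le a<0$, they reduce the problem to a pseudodifferential operator on the edge, modulo $o(h^2)$ and in a larger energy window than ours. For $a=-1$ they obtain an operator like \eqref{eq:eff}, with periodic conditions and a flux. A parallel theory for the Robin problem is in \cite{FLRV}. These works do not deal with end points, which the eigenfunctions reach in (i) and (iii). The idea that a junction without threshold resonance acts as a Dirichlet condition, corrected by scattering data, is known for thin networks \cite{Gr}; see also \cite{KOP} for Robin corners.

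For $a=0$, the leading term is the Dirichlet barrier effect of Hempel and Herbst \cite{HH}, see also \cite{EK}. The second term is a magnetic analogue of the large coupling expansions in \cite{BC}.

For $a>0$, Exner and Kachmar \cite{EK} mention the splitting as an open question. The model for Theorem~\ref{thm:C} is the Dirichlet--Pauli operator with a smooth field, studied in \cite{HS} and by Barbaroux, Le Treust, Raymond and Stockmeyer \cite{BLRS,BLRS2}. The use of Hardy and Bargmann norms and the weight $2h\varrho$ on $\Sigma$ are theirs, and in their setting the prefactor is $h^{1-n}$. The new feature is that the weight on $\Gamma$ has a different order in $h$, which produces the factor $h^{\omega(x_0)}$.

\begin{remark}
We do not claim that the factor $h^{1/2}$ in \eqref{eq:A} is optimal. Exponentially small splittings between symmetric curvature wells lie below our remainder; for those, see \cite{FHK}.
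\end{remark}

\subsection*{Heuristics of the proofs}
For $a<0$ we lift the low modes of \eqref{eq:eff} to two dimensions. The first corrector of $\phi_a$ is normalized so that the cubic term in the tangential momentum disappears. The same normalization makes $\ell_a(\theta)$ real. We then show that the quadratic form is almost block diagonal with respect to the lifted space, so that no tangential estimate of the true eigenfunctions is needed. For $a>0$ we absorb the weight $W_h$ into an outer function, as in Szeg\H o's extremal problem, and obtain the lower bound by duality.

\subsection*{Outline of the paper}
Sections~\ref{sec:fiber} and \ref{sec:half} treat the straight edge, in the plane and in a half-plane. Section~\ref{sec:trial} constructs the trial states. Sections~\ref{sec:up} and \ref{sec:low} contain the upper and lower bounds for Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:wall} and \ref{sec:pos}, which do not depend on the earlier ones. Coordinates and gauges are fixed in Appendix~\ref{app}.

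Throughout, $\eps=h^{1/2}$, and $\chi\in C_c^\infty((-1,1);[0,1])$ equals $1$ on $[-\frac12,\frac12]$. The constants $c,C>0$ may change from line to line.

\section{Fiber operators}\label{sec:fiber}

In Sections~\ref{sec:fiber}--\ref{sec:low} we assume $-1\le a<0$ and write
\[
\phi=\phi_a,\quad b=b_a,\quad p(\tau)=\zeta_a+b\tau,\quad \mathfrak h=\mathfrak h_a[\zeta_a]-\beta_a .
\]

\subsection{Band functions}
We use the following results of \cite{HPRS,AK}, which are collected in \cite[Section~2]{AHK} and \cite[Sections~1--2]{FHKR}. The eigenvalue $\mu_a(\xi)$ is simple and analytic in $\xi$. It tends to $|a|$ as $\xi\to-\infty$ and to $+\infty$ as $\xi\to+\infty$. Its minimum $\beta_a<|a|$ is unique and non-degenerate. Moreover
\[
\langle p\phi,\phi\rangle=0,\qquad \langle b^{-1}p\phi,\phi\rangle=0,
\]
and $M_3$ has the sign stated in the introduction. Let $\mathfrak R$ be the inverse of $\mathfrak h$ on $\phi^\perp$, extended by $\mathfrak R\phi=0$. Second order perturbation theory gives $c_2=1-4\langle p\phi,\mathfrak R(p\phi)\rangle$. The function $\phi$, and the images under $\mathfrak R$ that appear below, decay faster than any exponential together with their first two derivatives.

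\subsection{Moments and correctors}
Put
\[
\mathsf p_0=2\tau p-\tfrac12b\tau^2,\qquad \mathsf p_1=2\tau p^2-b\tau^2p,\qquad \mathsf p_2=3\tau^2p^2-2b\tau^3p+\tfrac14b^2\tau^4-\tfrac14 .
\]
Since $\mathsf p_1=b^{-1}p(p^2-\zeta_a^2)$, we have $\langle\mathsf p_1\phi,\phi\rangle=M_3$. Define the real functions
\[
\phi_1=\gamma\phi-2\mathfrak R(p\phi),\qquad\phi_2=-\mathfrak R(\mathsf p_1\phi),\qquad\text{where }\gamma=-\frac4{c_2}\big\langle p\,\mathfrak R(p\phi),\mathfrak R(p\phi)\big\rangle .
\]
They satisfy
\begin{equation}\label{eq:corr}
\mathfrak h\phi_1=-2p\phi,\quad\mathfrak h\phi_2=(M_3-\mathsf p_1)\phi,\quad\langle\phi_1,\phi\rangle=\gamma,\quad\langle\phi_2,\phi\rangle=0,\quad\langle\phi+2p\phi_1,\phi\rangle=c_2 .
\end{equation}
The value of $\gamma$ is chosen so that
\begin{equation}\label{eq:flux}
\langle\phi_1,\phi\rangle+\langle p\phi_1,\phi_1\rangle=0 .
\end{equation}
The identity $\langle\mathfrak h\phi_1,\phi_2\rangle=\langle\phi_1,\mathfrak h\phi_2\rangle$ reads
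\begin{equation}\label{eq:sym}
\langle\mathsf p_1\phi_1,\phi\rangle=2\langle p\phi_2,\phi\rangle+\gamma M_3 .
\end{equation}
Finally we set
\begin{equation}\label{eq:G}
G_0=\langle\mathsf p_2\phi+\mathsf p_1\phi_2,\phi\rangle,\qquad G_1=\langle2\mathsf p_0\phi+4p\phi_2,\phi\rangle,\qquad G=G_0-\frac{G_1^2}{4c_2}.
\end{equation}

\subsection{The straight edge}
On $\R^2_{x,\tau}$ let $D=-i\partial_x$ and $\cL_0=-\partial_\tau^2+(D+p)^2-\beta_a$. Its quadratic form $\q_0$ is non-negative on the space $\mathcal H$ with norm $\|u\|_{\mathcal H}^2=\|u\|^2+\|\partial_\tau u\|^2+\|(D+p)u\|^2$.

\begin{lemma}\label{lem:coer}
Fix $\mathsf c\in\R$ and let $y=x-\mathsf c\tau$. For $u\in\mathcal H$ write
\[
u=g(y)\phi(\tau)+w,\qquad g(y)=\int_\R u(y+\mathsf c\tau,\tau)\phi(\tau)\,d\tau .
\]
Then $\|g'\|^2+\|w\|_{\mathcal H}^2\le C\q_0(u)$.
\end{lemma}

\begin{proof}
Take the Fourier transform in $x$. Then $\hat u=\hat g\phi^\xi+\hat w$ with $\phi^\xi=e^{-i\mathsf c\xi\tau}\phi$ and $\hat w\perp\phi^\xi$. Let $q_\xi$ be the form of $\mathfrak h_a[\zeta_a+\xi]-\beta_a$. The properties of $\mu_a$ give $q_\xi(\hat u)\ge c\min(\xi^2,1)\|\hat u\|^2$.

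For $|\xi|\le1$ the spectral gap is uniform, so $q_\xi(\hat u)$ also controls the squared distance from $\hat u$ to the ground state space. The ground state is within $C|\xi|$ of $\phi^\xi$. Hence
\begin{equation}\label{eq:fib}
\xi^2|\hat g|^2+\|\hat w\|^2\le Cq_\xi(\hat u).
\end{equation}
For $|\xi|\ge1$, \eqref{eq:fib} follows from $\xi\hat g=\langle(\xi+p)\hat u,\phi^\xi\rangle-\langle\hat u,p\phi^\xi\rangle$. Integrating in $\xi$ bounds $\|g'\|^2+\|w\|^2$. Finally $\q_0(g\phi)=(1+\mathsf c^2)\|g'\|^2$, so $\q_0(w)\le2\q_0(u)+2\q_0(g\phi)\le C\q_0(u)$.
\end{proof}

\section{A half-plane model for the end points}\label{sec:half}

Let $\Pi_\theta=\{x>\tau\cot\theta\}$. By \eqref{eq:corr}, $\cL_0$ annihilates both $\phi$ and $x\phi-i\phi_1$.

\begin{proposition}\label{prop:half}
For $\theta\in(0,\pi)$ there is a unique pair $(\ell,\Psi_\theta)$, with $\ell\in\mathbb C$, such that $\cL_0\Psi_\theta=0$ in $\Pi_\theta$, $\Psi_\theta=0$ on $\partial\Pi_\theta$, and, for some $\delta>0$,
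\begin{equation}\label{eq:dec}
e^{\delta(|x|+|\tau|)}\,\partial^\alpha\big(\Psi_\theta-(x-\ell)\phi+i\phi_1\big)\in L^2(\Pi_\theta)\qquad(|\alpha|\le2).
\end{equation}
The number $\ell=:\ell_a(\theta)$ is real.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:coer} with $\mathsf c=\cot\theta$, so that $\Pi_\theta=\{y>0\}$. Let $\sigma$ be smooth, equal to $0$ on $\R_-$ and to $1$ on $[1,\infty)$.

\emph{Step 1. Existence.} Put $\Psi^0=\sigma(y)(x\phi-i\phi_1)$. Then $\cL_0\Psi^0$ is supported in $\{0\le y\le1\}$ and decays exponentially in $\tau$. For $u\in C_c^\infty(\Pi_\theta)$ we have $g(0)=0$, so the lemma gives $|\langle\cL_0\Psi^0,u\rangle|\le C\q_0(u)^{1/2}$. The Riesz theorem, in the completion of $C_c^\infty(\Pi_\theta)$ for $\q_0$, yields $z=g(y)\phi+w$ with
\[
\cL_0z=-\cL_0\Psi^0\ \text{ in }\Pi_\theta,\qquad z=0\ \text{ for }y\le0,\qquad g'\in L^2,\quad w\in\mathcal H .
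\]
We set $\Psi_\theta=\Psi^0+z$.

\emph{Step 2. Decay.} Let $Y\ge1$. The function $v=z-g(Y)\phi$ solves $\cL_0v=0$ for $y>1$. With $\eta=\sigma(y-Y)\chi(y/j)$, the localization formula gives
\begin{equation}\label{eq:ims}
\q_0(\eta v)=\big\||\nabla\eta|\,v\big\|^2 .
\end{equation}
As $j\to\infty$, the contribution of $\nabla\chi(y/j)$ tends to zero, because $g'\in L^2$ implies $|g(y)|^2=o(y)$. Put $\mathcal T(Y)=\int_Y^\infty|g'|^2dy+\|w\|^2_{L^2(y>Y)}$. Lemma~\ref{lem:coer} on the left of \eqref{eq:ims}, and the Poincar\'e inequality on $(Y,Y+1)$ on the right, give
\[
\mathcal T(Y+1)\le C\big(\mathcal T(Y)-\mathcal T(Y+1)\big).
\]
So $\mathcal T$ decays exponentially. Hence $g$ has a limit $-\ell$, and $v_0=z+\ell\sigma(y)\phi\in\mathcal H$ satisfies $e^{\delta y}v_0\in L^2$ for some $\delta>0$.

The function $\cL_0v_0$ decays exponentially in $\tau$, and $\q_0(u)\ge(|a|-\beta_a)\|u\|^2$ when $u$ is supported on one side of $\{\tau=0\}$. Agmon's argument, with a weight depending on $\tau$ only, gives $e^{\delta|\tau|}v_0\in L^2$. The Cauchy--Schwarz inequality then yields \eqref{eq:dec} for $\alpha=0$. The derivatives follow from elliptic estimates in unit discs and half-discs, whose constants grow polynomially in $\tau$.

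\emph{Step 3. Uniqueness and reality.} Apply \eqref{eq:ims} with $\eta=\chi(y/j)$ to the difference of two solutions. The right side tends to $0$, so the difference vanishes by Lemma~\ref{lem:coer} and the boundary condition.

Next, take the imaginary part of $\langle\cL_0\Psi_\theta,(1-\sigma(x-j))\Psi_\theta\rangle=0$. This gives
\[
\iint\sigma'(x-j)\,\Re\big((D+p)\Psi_\theta\cdot\overline{\Psi_\theta}\big)\,dx\,d\tau=0 .
\]
Let $j\to\infty$ and put $\tilde\phi_1=\phi_1+(\Im\ell)\phi$. The limit is $\langle\tilde\phi_1,\phi\rangle+\langle p\tilde\phi_1,\tilde\phi_1\rangle$, which equals $c_2\Im\ell$ by \eqref{eq:corr} and \eqref{eq:flux}.
\end{proof}

\section{Trial states along the magnetic edge}\label{sec:trial}

\subsection{Rescaling}
In the coordinates and gauge of Appendix~\ref{app}, put $s=\eps x$, $t=\eps\tau$ and
\[
\kappa(x)=\eps k(\eps x),\qquad\mathfrak a=1-\kappa\tau,\qquad P=p-\tfrac12\kappa b\tau^2,\qquad R=|\log\eps|^2 .
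\]
Note that $\kappa^{(j)}=\cO(\eps^{1+j})$. Conjugation by $e^{i\zeta_ax}\mathfrak a^{-1/2}$ turns $h^{-1}\mathcal P_h-\beta_a$ into
\[
\cL=-\partial_\tau^2+(D+P)\mathfrak a^{-2}(D+P)-\frac{\kappa^2}{4\mathfrak a^2}-\frac{\tau\kappa''}{2\mathfrak a^3}-\frac{5\tau^2\kappa'^2}{4\mathfrak a^4}-\beta_a,
\]
acting in $L^2(dx\,d\tau)$. For $|\tau|<R$, Taylor's formula gives
\begin{equation}\label{eq:exp}
\cL=\mathfrak h+2pD+D^2+\kappa\mathsf p_1+\mathsf p_0(\kappa D+D\kappa)+\kappa^2\mathsf p_2+\sum_{j=0}^2a_jD^j,
\end{equation}
where $|a_j|+\eps^{-1}|\partial_xa_j|\le C\eps^{3-j}\langle\tau\rangle^C$.

For $\varsigma=\cO(\eps R^2)$, consider the trapezoid and the interval
\begin{gather*}
T=T_\varsigma=\{|\tau|<R,\ \ \varsigma+\tau\cot\theta_-<x<L/\eps-\varsigma-\tau\cot\theta_+\},\\
I=(x_-,x_+)=\big(\varsigma+\ell_a(\theta_-),\ L/\eps-\varsigma-\ell_a(\theta_+)\big).
\end{gather*}
Let $E_0=\eps M_3\km-C_0\eps^2$ and $V=M_3\kappa+G\kappa^2-E_0$. Since $M_3\le0$, we can fix $C_0$ so large that, on $I$,
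\[
\eps^2\le V\le C\eps,\qquad|V'|\le C\eps^2 .
\]
Let $e_n=e_n(\varsigma)\ge\eps^2$ be the Dirichlet eigenvalues of $c_2D^2+V$ on $I$, and let $\lambda_n(T)$ be those of $\cL$ on $T$. For $n\le A\eps^{-1/2}$ we have $e_n\le A_1\eps$, with $A_1$ independent of $\eps$ and $n$. The core of Theorem~\ref{thm:A} is the following statement, proved in Sections~\ref{sec:up} and \ref{sec:low}.

\begin{proposition}\label{prop:main}
For small $\eps$ and $n\le A\eps^{-1/2}$, we have $|\lambda_n(T)-E_0-e_n|\le C\eps e_n$.
\end{proposition}

\subsection{Low modes of the effective operator}
Let $E\in[0,2A_1\eps]$ and $\lambda=E_0+E$. We denote by $\q$ the form of $\cL-\lambda$ on $H^1_0(T)$. Put
\begin{equation}\label{eq:alpha}
\alpha(x)=-\frac{G_1\kappa+2\gamma(M_3\kappa-\lambda)}{2c_2},\qquad H=c_2(D-\alpha)^2+V,
\end{equation}
with Dirichlet conditions on $I$. Then $\alpha^{(j)}=\cO(\eps^{1+j})$. By a change of gauge, the eigenvalues of $H$ are the $e_n$.

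Let $\mathscr F$ be the spectral subspace of $H$ for $[0,K\eps]$. The constant $K\ge A_1$ will be fixed in Lemma~\ref{lem:comp}. We write $N=N(f)=\langle Hf,f\rangle^{1/2}$.

\begin{lemma}\label{lem:F}
For $f\in\mathscr F$,
\begin{gather*}
\eps\|f\|+\|f'\|+\eps^{-1/2}\|f''\|+\eps^{-1}\|f'''\|+\eps^{-1/4}\|f'\|_\infty\le CN,\\
|f''(x)|+|f'''(x)|\le C\eps^{5/4}\big(1+\dist(x,\partial I)\big)N .
\end{gather*}
\end{lemma}

\begin{proof}
Multiplication by $e^{i\int\alpha}$ preserves these bounds, so we may take $\alpha=0$. The bounds on $\|f\|$ and $\|f'\|$ follow from $V\ge\eps^2$. We have
\[
c_2f''=Vf-Hf,\qquad c_2f'''=V'f+Vf'-(Hf)' .
\]
Moreover $\|Vf\|^2+\|Hf\|^2\le C\eps N^2$, and $Hf\in\mathscr F$ with $N(Hf)\le K\eps N$. This bounds $\|f''\|$ and $\|f'''\|$. Next, $\|f'\|_\infty^2\le2\|f'\|\|f''\|+|I|^{-1}\|f'\|^2\le C\eps^{1/2}N^2$. For the pointwise bounds, apply this inequality and $|f(x)|\le\dist(x,\partial I)\|f'\|_\infty$ to both $f$ and $Hf$.
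\end{proof}

\subsection{The lifting}
On $S=I\times(-R,R)$, define
\[
U_f=f\phi+Df\,\phi_1+\kappa f\phi_2 .
\]
By \eqref{eq:exp} and \eqref{eq:corr},
\begin{equation}\label{eq:res}
(\cL-\lambda)U_f=(M_3\kappa-\lambda)f\phi+D^2f\,(\phi+2p\phi_1)+D^3f\,\phi_1+Y_1+Y_2+\sum_{j=0}^3\tilde a_jD^jf,
\end{equation}
where $|\tilde a_j|+\eps^{-1}|\partial_x\tilde a_j|\le C\eps^{\max(3-j,1)}e^{-|\tau|}$ and
\begin{align*}
Y_1&=2D(\kappa f)\,p\phi_2+\kappa Df\,\mathsf p_1\phi_1+\big(\kappa Df+D(\kappa f)\big)\mathsf p_0\phi-\lambda Df\,\phi_1,\\
Y_2&=\kappa^2f(\mathsf p_1\phi_2+\mathsf p_2\phi)-\lambda\kappa f\phi_2 .
\end{align*}

Near the ends we use
\[
\Psi_-(x,\tau)=\Psi_{\theta_-}(x-\varsigma,\tau),\qquad\Psi_+(x,\tau)=-\overline{\Psi_{\theta_+}(L/\eps-\varsigma-x,\tau)} .
\]
Each $\Psi_\pm$ solves $\cL_0\Psi_\pm=0$ and vanishes on the corresponding oblique side of $T$. Since $\ell_a$ is real, $\Psi_\pm$ is asymptotic to $(x-x_\pm)\phi-i\phi_1$.

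Choose $R_1=CR$ such that the oblique sides lie in $\{|x-x_\pm|<R_1\}$. Put $\eta_\pm=\chi((x-x_\pm)/2R_1)$ and $\eta=(1-\eta_--\eta_+)\mathbf 1_I$. For $f\in\mathscr F$, define
\[
Jf=\chi(\tau/R)\Big(\eta U_f+\sum_\pm\eta_\pm f'(x_\pm)\Psi_\pm\Big)\in H^2(T)\cap H^1_0(T).
\]
Let $Z=\{\dist(x,\partial I)\le2R_1\}$. Outside $Z$ the sets $T$ and $S$ coincide, and there $Jf-U_f=\cO(\eps^\infty)N$ in $H^2$.

\begin{lemma}\label{lem:ends}
For $f\in\mathscr F$,
\begin{align*}
\|Jf\|_{L^2(Z\cap T)}+\|U_f\|_{L^2(Z\cap S)}&\le C\eps^{1/4}R^CN,\\
\|(\cL-\lambda)Jf\|_{L^2(Z\cap T)}+\|(\cL-\lambda)U_f\|_{L^2(Z\cap S)}&\le C\eps^{5/4}R^CN .
\end{align*}
\end{lemma}

\begin{proof}
Consider the part of $Z$ near $x_\pm$. By Lemma~\ref{lem:F} and $f(x_\pm)=0$,
\[
U_f=f'(x_\pm)\big((x-x_\pm)\phi-i\phi_1\big)+\cO(\eps^{5/4}R^CN)\quad\text{in }H^2 .
\]
With \eqref{eq:dec}, this gives $Jf=f'(x_\pm)\Psi_\pm+\cO(\eps^{5/4}R^CN)$ in $H^2$. The two main terms are $\cO(\eps^{1/4}R^CN)$ in $H^2$ and are annihilated by $\cL_0$. As operators from $H^2$ to $L^2$, we have $\cL_0=\cO(R^C)$ and $\cL-\lambda-\cL_0=\cO(\eps R^C)$.
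\end{proof}

\section{Upper bound}\label{sec:up}

\begin{lemma}\label{lem:diag}
For $f\in\mathscr F$, we have $\big|\q(Jf)-N^2+E\|f\|^2\big|\le C\eps\big(N^2+E\|f\|^2\big)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ends},
\[
\q(Jf)=\Re\iint_S(\cL-\lambda)U_f\cdot\overline{U_f}+\cO(\eps N^2).
\]
Insert \eqref{eq:res} and integrate in $\tau$; the range of $\tau$ can be extended to $\R$ in the explicit terms. We get a sum of terms $\int_I\rho(x)D^jf\,\overline{D^lf}$ with $j\le3$, $l\le1$ and $|\rho|+\eps^{-1}|\rho'|\le C\eps^r$ for some integer $r\ge0$.

By Lemma~\ref{lem:F}, such a term is $\cO(\eps N^2)$ if $r\ge1$ and $r+j+l\ge3$. (When $l=0$ and $j\ge2$, integrate by parts once and use $f(x_\pm)=0$.) The same bound holds if $(j,l)=(3,1)$.

The terms with $r=0$ and $j+l=3$ are
\[
\gamma\int_ID^3f\,\bar f+\langle\phi+2p\phi_1,\phi_1\rangle\int_ID^2f\,\overline{Df}=2\big(\gamma+\langle p\phi_1,\phi_1\rangle\big)\int_ID^2f\,\overline{Df}.
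\]
They cancel, by \eqref{eq:flux}.

It remains to collect the terms with $r+j+l\le2$. Put $\mathsf j=\Re(Df\,\bar f)$ and note that $\Re(D(\kappa f)\bar f)=\kappa\mathsf j$. Using \eqref{eq:corr}, \eqref{eq:sym} and \eqref{eq:G}, we obtain
\[
\q(Jf)=\int_I\Big(c_2|Df|^2+\big(G_1\kappa+2\gamma(M_3\kappa-\lambda)\big)\mathsf j+(M_3\kappa-\lambda+G_0\kappa^2)|f|^2\Big)dx+\cO(\eps N^2).
\]
By \eqref{eq:alpha}, this integral equals
\[
\langle(H-E)f,f\rangle+\int_I\Big(\frac{G_1^2\kappa^2}{4c_2}-c_2\alpha^2\Big)|f|^2dx .
\]
The last bracket is bounded by $C\eps|M_3\kappa-\lambda|\le C\eps(V+E)$.
\end{proof}

Take $E=(1+C'\eps)e_n$ with $C'$ large. Then $\q(Jf)<0$ for every $f\ne0$ in the span of the first $n$ eigenfunctions of $H$. In particular $J$ is injective on this span, and the min-max principle gives
\begin{equation}\label{eq:ub}
\lambda_n(T)\le E_0+(1+C'\eps)e_n .
\end{equation}

\section{Lower bound}\label{sec:low}

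\subsection{The complementary subspace}
We extend $u\in H^1_0(T)$ by zero and write $u=g\phi+w$ as in Lemma~\ref{lem:coer}, with $\mathsf c=0$. Let
\[
\mathscr W=\{u\in H^1_0(T):\ g|_I\perp\mathscr F\}.
\]
Its codimension is at most $\dim\mathscr F$.

\begin{lemma}\label{lem:comp}
If $K$ is large enough and $\eps$ is then small enough, every $u\in\mathscr W$ satisfies
\[
\q(u)\ge\tfrac12\q_0(u),\qquad\eps\|u\|^2+R^{-2}\|u\|^2_{L^2(Z)}\le C\q_0(u).
\]
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $K$. The form of $\cL$ and Lemma~\ref{lem:coer} give
\begin{equation}\label{eq:pert}
|\q(u)-\q_0(u)|\le C\eps\iint_T\langle\tau\rangle^2\big(|u|^2+|(D+p)u|^2\big)\le C\eps\|g\|^2+C\eps R^2\q_0(u).
\end{equation}
In the last step we used the decay of $\phi$ for the part $g\phi$, and $|\tau|<R$ for the part $w$.

The function $g$ vanishes outside $(x_--R_1,x_++R_1)$, so $\|g\|_{L^2(Z)}\le CR\|g'\|$. Therefore $g_0=\eta g\in H_0^1(I)$ satisfies
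\[
\|g-g_0\|\le CR\|g'\|,\qquad N(g_0)^2\le C\|g'\|^2+C\eps\|g\|^2 .
\]
Since $g|_I\perp\mathscr F$, the component of $g_0$ in $\mathscr F$ has norm at most $\|g-g_0\|$. Its orthogonal component has squared norm at most $N(g_0)^2/(K\eps)$. Hence
\[
\|g\|^2\le C\big(R^2+(K\eps)^{-1}\big)\|g'\|^2+CK^{-1}\|g\|^2 .
\]
For large $K$ and small $\eps$ we get $\eps\|g\|^2\le CK^{-1}\q_0(u)$. We conclude with \eqref{eq:pert} and Lemma~\ref{lem:coer}.
\end{proof}

From now on $K$ is fixed.

\begin{lemma}\label{lem:cross}
For $f\in\mathscr F$ and $u\in\mathscr W$, we have $|\q(Jf,u)|\le C\eps^{1/2}N\,\q_0(u)^{1/2}$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:ends} and \ref{lem:comp}, it suffices to bound $\iint_S(\cL-\lambda)U_f\cdot\bar u$. Put $\psi=\phi+2p\phi_1-c_2\phi$, which is orthogonal to $\phi$. By \eqref{eq:res} and Lemma~\ref{lem:F},
\[
(\cL-\lambda)U_f=\big((H-E)f\big)\phi+D^2f\,\psi+\cO(\eps N)\quad\text{in }L^2(S).
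\]
The first term is orthogonal to $u$, because $(H-E)f\in\mathscr F$. The second contributes at most $C\|f''\|\|w\|$, and the third at most $C\eps N\|u\|$. Both are $\cO(\eps^{1/2}N\q_0(u)^{1/2})$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $E=(1-C'\eps)e_n$ with $C'$ large. Let $\mathscr F'$ be the orthogonal complement in $\mathscr F$ of the first $n-1$ eigenfunctions of $H$. For $f\in\mathscr F'$ and $u\in\mathscr W$, Lemmas~\ref{lem:diag}, \ref{lem:comp} and \ref{lem:cross} give
\[
\q(Jf+u)\ge(1-C\eps)N^2-(1+C\eps)E\|f\|^2+\tfrac14\q_0(u).
\]
Since $N^2\ge e_n\|f\|^2$, this is positive unless $(f,u)=(0,0)$. So the map $(f,u)\mapsto Jf+u$ is injective, and its range has codimension at most $n-1$ in $H_0^1(T)$. Thus $\lambda_n(T)\ge E_0+E$. Together with \eqref{eq:ub}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
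Let $\lambda_n^R(h)$ be the Dirichlet eigenvalues of $\mathcal P_h$ in $\Om\cap\{|t|<\eps R\}$. In the variables $(x,\tau)$, the two ends of this set are
\[
x=\tau\cot\theta_-+\cO(\eps\tau^2),\qquad x=L/\eps-\tau\cot\theta_++\cO(\eps\tau^2).
\]
So it lies between $T_\varsigma$ and $T_{-\varsigma}$, where $\varsigma=C\eps R^2$.

Let $f_n$ be the normalized eigenfunction for $e_n$. Hadamard's formula and Lemma~\ref{lem:F} give
\[
\frac{de_n}{d\varsigma}=c_2\big(|f_n'(x_-)|^2+|f_n'(x_+)|^2\big)\le C\eps^{1/2}e_n .
\]
Hence $e_n(\pm\varsigma)=(1+\cO(\eps^{3/2}R^2))e_n(0)$. By domain monotonicity and Proposition~\ref{prop:main},
\begin{equation}\label{eq:R}
\big|h^{-1}\lambda_n^R(h)-\beta_a-E_0-e_n(0)\big|\le C\eps e_n(0).
\end{equation}

In particular $\lambda_n(h)\le\lambda_n^R(h)\le(\beta_a+C\eps)h$. We have $\beta_a<|a|$, and $\mathcal Q_h(u)\ge|a|h\|u\|^2$ on $H^1_0(\Om_1)\oplus H^1_0(\Om_2)$. So the usual Agmon estimate holds uniformly for the first $n$ normalized eigenfunctions $u_j$:
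\[
\int_\Om\big(|u_j|^2+h^{-1}|(h\nabla-i\Fb)u_j|^2\big)e^{c\dist(x,\Gamma)/\eps}\,dx\le C
\]
(see \cite[Section~6.1]{AHK}, \cite[Section~3]{FHKR}). Multiplying them by $\chi(t/\eps R)$, and using $n\le Ah^{-1/4}$, we get $\lambda_n^R(h)\le\lambda_n(h)+\cO(h^\infty)$. Since $h(E_0+e_n(0))=\Lambda_n(h)$, \eqref{eq:R} gives \eqref{eq:A}.

For fixed $n$, test \eqref{eq:eff} with functions supported in an interval of length $h^{1/6}$ lying within $2h^{1/6}$ of a maximum point of $k$. This gives $|\Lambda_n(h)-h^{3/2}M_3\km|\le Ch^{5/3}$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
By \eqref{eq:A}, only the classical one-dimensional problem \eqref{eq:eff} has to be considered. Subtract $h^{3/2}M_3\km$ and divide by $h^2$. We get
\[
-c_2\partial_s^2+Gk^2+h^{-1/2}|M_3|(\km-k),
\]
on an interval whose ends are within $\cO(h^{1/2})$ of $0$ and $L$. In case (i) the last term is $\cO(h^\infty)$, and the claim follows. In case (iv) the large coupling limit is the Dirichlet problem on $\mathcal M$.

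In case (ii), put $s=s_0+l\sigma$ with $l=(2c_2/M_3k_2)^{1/4}h^{1/8}$. Up to the constant $G\km^2$, the operator becomes
\[
c_2l^{-2}\big(-\partial_\sigma^2+\sigma^2+ul\sigma^3+vl^2\sigma^4+\dots\big),\qquad u=\frac{k_3}{3k_2},\quad v=\frac{k_4}{12k_2}.
\]
By perturbation theory for the harmonic oscillator, in which odd orders vanish, the $n$th eigenvalue of the bracket is
\[
m+l^2\big(\tfrac38(m^2+1)v-\tfrac1{32}(15m^2+7)u^2\big)+\cO(l^4).
\]

In case (iii), put $s=s_1+h^{1/6}\sigma$ with $s_1=h^{1/2}\ell_a(\theta_-)$. Then \eqref{eq:eff} becomes
\[
h^{3/2}M_3k(s_1)+h^{5/3}\big(-c_2\partial_\sigma^2+M_3k'(0)\sigma+\dots\big).
\]
We expand around the Dirichlet Airy operator in powers of $h^{1/6}$. Inside the bracket, $s_1$ first appears at order $h^{1/2}$. Outside it, we use $k(s_1)=k(0)+k'(0)s_1+\cO(h)$.
\end{proof}

\section{The magnetic wall}\label{sec:wall}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
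We use the gauge \eqref{eq:gauge}, in which $\Fb=0$ in $\Om_2$, and put $\mathsf q=h^{-2}\mathcal Q_h$. Here $\Gamma$ stands for $\Gamma\cap\Om$, and functions on $\Om_2$ are extended by zero.

\emph{Step 1. The leading term.} By \eqref{eq:pauli}, the diamagnetic inequality and the trace inequality in $\Om_1$,
\begin{equation}\label{eq:tr}
\|u\|^2_{L^2(\Om_1)}\le\eps^2\mathsf q(u),\qquad\|u\|^2_{L^2(\Gamma)}\le C\eps\,\mathsf q(u)\qquad(u\in H^1_0(\Om)).
\end{equation}
So any sequence with $h\to0$ and $\mathsf q$ bounded has a subsequence converging in $L^2(\Om)$, and weakly in $H^1(\Om_2)$, to an element of $H^1_0(\Om_2)$. Also $h^{-2}\lambda_j(h)\le\lambda_j^{\rm D}$ by domain monotonicity. It follows that $h^{-2}\lambda_j(h)\to\lambda_j^{\rm D}$ for every $j$.

Let $\mathscr N$ be the eigenspace of $\lambda^{\rm D}:=\lambda_n^{\rm D}$. Let $u$ be a normalized eigenfunction of $h^{-2}\mathcal P_h$ whose eigenvalue $\mu$ tends to $\lambda^{\rm D}$. Along a subsequence, $u\to e_0\in\mathscr N$.

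\emph{Step 2. The size of the trace.} The corners of $\Om_2$ are convex, so $\mathscr N\subset H^2(\Om_2)$ (see \cite{Gri}). Green's formula gives
\begin{equation}\label{eq:green}
(\mu-\lambda^{\rm D})\langle u,e\rangle=\int_\Gamma u\,\overline{\partial_\nu e}\,ds\qquad(e\in\mathscr N).
\end{equation}
Hence $\mu-\lambda^{\rm D}=\cO(\eps^{1/2})$ by \eqref{eq:tr}. Let $e_h$ be the orthogonal projection of $u$ on $\mathscr N$, and put $w=u-e_h$. Green's formula also gives, for $v\in H^1_0(\Om)$,
\begin{equation}\label{eq:w}
\mathsf q(w,v)-\mu\langle w,v\rangle=(\mu-\lambda^{\rm D})\langle e_h,v\rangle-\int_\Gamma\partial_\nu e_h\,\bar v\,ds .
\end{equation}
Taking $v=w$ and using \eqref{eq:tr}, we get $\mathsf q(w)\le C(\|w\|^2+\eps)$.

Suppose $\|w\|^2/\eps\to\infty$ along a sequence. Then $w/\|w\|$ has a limit point in $H^1_0(\Om_2)$ of norm one that is orthogonal to $\mathscr N$. By \eqref{eq:w} this limit point belongs to $\mathscr N$, a contradiction. Therefore $\mathsf q(w)=\cO(\eps)$, and \eqref{eq:tr} gives
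\[
\|w\|_{L^2(\Gamma)}=\cO(\eps),\qquad\|w\|_{L^2(\Om_1)}=\cO(\eps^{3/2}).
\]

\emph{Step 3. The limit of the trace.} Let $\psi\in C_c^\infty(\Om)$. In \eqref{eq:w}, take $v=\psi$ in $\Om_2$ and $v=\psi(s,0)\Theta(t/\eps)\chi(t/t_1)$ in $\Om_1$, with $t_1$ small and fixed. The contribution of $\Om_2$ to the left side tends to $0$. In $\Om_1$, the equation for $\Theta$ gives $\|(\nabla-ih^{-1}\Fb)^2v\|_{L^2(\Om_1)}=\cO(\eps^{-1/2})$. After an integration by parts, the contribution of $\Om_1$ is therefore
\[
(\ell_0\eps)^{-1}\int_\Gamma w\bar\psi\,ds+\cO(\eps).
\]
Hence $u/\eps=w/\eps$ converges weakly in $L^2(\Gamma)$ to $-\ell_0\partial_\nu e_0$.

By \eqref{eq:green}, $e_0$ is an eigenvector of the form in the theorem, and $(\mu-\lambda^{\rm D})/\eps$ tends to $-\ell_0$ times its eigenvalue. Apply this to $m$ orthonormal eigenfunctions, associated with $\lambda_n(h),\dots,\lambda_{n+m-1}(h)$. Their limits form an orthonormal basis of $\mathscr N$, so each $t_j$ is obtained with its multiplicity. The limiting eigenvalues do not depend on the subsequence.
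\end{proof}

\section{Non-trapping steps}\label{sec:pos}

Let $0<a<1$. We identify $\R^2$ with $\mathbb C$, use the gauge \eqref{eq:gauge}, and again write $\Gamma$ for $\Gamma\cap\Om$. By \eqref{eq:pauli}, the numbers $\lambda_n(h)-ah$ are the eigenvalues of
\[
\mathcal E(u)=\|\cD u\|^2+(1-a)h\|u\|^2_{L^2(\Om_1)},\qquad u\in H_0^1(\Om).
\]

\subsection{The outer function}
Let $\Phi$ map $\Om_2$ conformally onto the unit disc. Let $O$ be a holomorphic function in $\Om_2$ with
\[
|O|^2=|\Phi'|\,h^{-1-\omega}e^{-\omega_0}.
\]
On $\partial\Om_2$ we have $|O|^2=|\Phi'|/W_h$. The Hardy space of $\Om_2$ consists of the functions $\sqrt{\Phi'}\,P(\Phi)$, with $P$ in the Hardy space of the disc. So $\sigma_n(h)$ is the $n$th eigenvalue of
\[
\mathfrak b(P)=\int_{\mathcal K}|O\,P(\Phi)|^2e^{-2\varphi/h}\,dx\qquad\text{with respect to}\qquad\|P\|^2=\int_{|z|=1}|P|^2|dz| .
\]
Testing with polynomials of degree less than $n$, on a disc of radius $h^{1/2}$ around a minimum point of $\varphi$, we find
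\begin{equation}\label{eq:sig}
\sigma_n(h)\ge c\,h^{n-1}e^{-2\varphi_{\min}/h}.
\end{equation}
Consequently, changing $\mathcal K$ multiplies $\sigma_n(h)$ by $1+\cO(h^\infty)$, and we take $\mathcal K=\{|\Phi|\le r_1\}$ with $r_1<1$. For the same reason, the effect of truncating $P$ at degree $d=\lfloor\log^2h\rfloor$ is negligible, since the tail is $\cO(h^\infty)\|P\|$ on $\mathcal K$.

Let $r(x)$ be the distance from $x$ to the two corners of $\Om_2$. These corners are convex. So $\nabla\varphi$ is bounded, and near each corner $|\Phi'|$ is comparable to a positive power of $r$ \cite[Theorem~3.9]{Po}. The maximum principle and the Schwarz lemma give
\begin{equation}\label{eq:bar}
-\varphi\ge c(1-|\Phi|^2)\ge c|\Phi'|\dist(x,\partial\Om_2).
\end{equation}
Thus $|\log\varrho|\le C(1+|\log r|)$ on the boundary, and $\omega_0$ obeys the same bound in $\Om_2$. Schauder estimates on discs of radius comparable to $r$ now give $C_1\ge1$ such that
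\begin{equation}\label{eq:poly}
\varrho^{-1}+|\partial_s\varrho|+|\nabla^2\varphi|+|\Phi'|^{-1}+|\Phi''|+h|O|+h|O|^{-1}+\frac{|O'/O|}{|\log h|}\le Cr^{-C_1}.
\end{equation}

\subsection{Boundary layers}
Let $z_\pm$ be the images of the corners under $\Phi$. Put $\delta=1/(100C_1)$ and
\[
B=\prod_\pm\Big(\frac{1-\bar z_\pm\Phi}{1+|\log h|^{-1}-\bar z_\pm\Phi}\Big)^{N_0},
\]
where $N_0$ is a large fixed integer. Then $|B|\le1$, $B\to1$ locally uniformly in $\Om_2$, and $|B|+|B'|\le C|\log h|^Cr^{N_0-1}$.

For $P=\sum_{j\le d}P_jz^j$, set
\[
v_P=OB\,P(\Phi),\qquad g_P=\frac{B\Phi'}{O}\sum_{j\le d}\overline{P_j}\,\Phi^{-j-1}.
\]
The function $g_P$ will only be used where $|\Phi|\ge r_1$. On $\partial\Om_2$,
\begin{equation}\label{eq:mod}
W_h|v_P|^2ds=W_h^{-1}|g_P|^2ds=|B\,P(\Phi)|^2|d\Phi| .
\end{equation}
On the closed unit disc, $P$ and $P'$ are bounded by $C|\log h|^3\|P\|$. The growth of $\Phi^{-d-1}$ is absorbed by $e^{\varphi/2h}$, thanks to \eqref{eq:bar}. Using \eqref{eq:poly}, we get the following three facts.
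\begin{enumerate}
\item[(a)] Where $r\le2h^\delta$, the functions $v_P$ and $e^{\varphi/h}g_P$ are $\cO(h^{10})\|P\|$, provided $N_0$ is large. So are $\partial_sv_P$, $\partial_sg_P$, $v_P\partial_s\varrho$ and $g_P\partial_s\varrho$ on $\Gamma$.
\item[(b)] Where $r\ge h^\delta$ and $\dist(x,\partial\Om_2)\ge h^{3/4}$, the functions $e^{\varphi/h}v_P$ and $e^{\varphi/h}g_P$ are $\cO(h^\infty)\|P\|$.
\item[(c)] In the remaining layer, let $\varrho$ be evaluated at the nearest boundary point. Then
\[
e^{2\varphi/h}=(1+\cO(h^{1/4}))\,e^{-2\varrho\dist(x,\partial\Om_2)/h}.
\]
The functions $O$, $\Phi'$ and $|\nabla\varphi|$ equal their values at that point up to factors $1+\cO(h^{1/2})$. The functions $BP(\Phi)$ and $B\sum\overline{P_j}\Phi^{-j-1}$ do so up to errors $\cO(h^{1/2})\|P\|$.
\end{enumerate}
Thus in the integrals below only the layer counts, and integration in the normal variable produces the factor $h/(2\varrho)$. All remainders are uniform in $P$.

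\subsection{Upper bound}
Let $\vartheta=\chi(h^{-1/8}\dist(x,\Sigma))$. In the layer (c), $\vartheta=1$ along $\Sigma$ and $\vartheta=0$ along $\Gamma$. Define $u_P\in H^1_0(\Om)$ by
\[
u_P=\begin{cases}v_P\,(e^{-\varphi/h}-\vartheta e^{\varphi/h})&\text{in }\Om_2,\\[2pt]
\big((1-\vartheta)v_P\big)(s,0)\;e^{-\varrho(s)t/h}\,\chi(h^{-3/4}t)&\text{in }\Om_1,\ 0\le s\le L,\end{cases}
\]
and by $0$ elsewhere. In $\Om_2$, \eqref{eq:D2} gives $\cD u_P=-v_Pe^{\varphi/h}(4\vartheta\bar\partial\varphi+2h\bar\partial\vartheta)$. Therefore
\begin{align*}
\|\cD u_P\|^2_{L^2(\Om_2)}&=\int_\Sigma2h\varrho\,|v_P|^2ds+o(1)\|P\|^2,\\
(1-a)h\|u_P\|^2_{L^2(\Om_1)}&=\int_\Gamma\frac{(1-a)h^2}{2\varrho}|v_P|^2ds+o(1)\|P\|^2 .
\end{align*}
In $\Om_1$, the operator $h\partial_t+\varrho$ in \eqref{eq:D1} annihilates the exponential. Away from the corners, the other terms give $|\cD u_P|\le h^{2/3}|O(s,0)|\,\|P\|e^{-\varrho t/h}$. Hence $\|\cD u_P\|^2_{L^2(\Om_1)}=o(1)\|P\|^2$. By \eqref{eq:W} and \eqref{eq:mod},
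\[
\mathcal E(u_P)\le(1+o(1))\|P\|^2,\qquad\text{while}\qquad\|u_P\|^2\ge(1-o(1))\,\mathfrak b(P).
\]
Let $P$ run over the truncations of the span of the first $n$ eigenfunctions of $\mathfrak b$. We obtain $\lambda_n(h)-ah\le(1+o(1))/\sigma_n(h)$.

\subsection{Lower bound}
Let $u\in H^1_0(\Om)$, and put $v=e^{\varphi/h}u$ in $\Om_2$.

\emph{Step 1. A polynomial that approximates $u$.} Extend $v$ to $\Om_1$ by $\chi(t/t_0)u$. The extension lies in $H^1_0(\Om)$. Its $\bar\partial$ derivative has norm at most $Ch^{-1}(\|\cD u\|+\|u\|_{L^2(\Om_1)})$, because $\varphi\le0$ and the potential is bounded. On $H^1_0$ one has $\|\nabla\cdot\|=2\|\bar\partial\cdot\|$, so
\[
\|v\|_{L^2(\Om_2)}\le Ch^{-3/2}\mathcal E(u)^{1/2}.
\]
Fix $r_1<r_2<r_3<1$, and let $v_1$ be the Cauchy transform of $\mathbf 1_{\{|\Phi|<r_3\}}\bar\partial v$. By \eqref{eq:D2},
\[
\|v_1\|_{L^2(\Om_2)}\le Ce^{-c/h}\mathcal E(u)^{1/2}.
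\]
The function $(v-v_1)B/O$ is holomorphic for $|\Phi|<r_3$. Write it as $\sum_jc_j\Phi^j$, and put $P_u=\sum_{j\le d}c_jz^j$, which is linear in $u$. Cauchy's estimates give $|c_j|\le Ch^{-C}r_2^{-j}\mathcal E(u)^{1/2}$. Also, $\varphi\ge\varphi_{\min}+c$ outside $\mathcal K$. Splitting $\Om$ into $\mathcal K$, $\Om_2\setminus\mathcal K$ and $\Om_1$, we get
\begin{equation}\label{eq:mass}
\|u\|\le(1+o(1))\,\mathfrak b(P_u)^{1/2}+\cO(h^\infty)e^{-\varphi_{\min}/h}\mathcal E(u)^{1/2}.
\end{equation}

\emph{Step 2. Duality.} We claim that
\begin{equation}\label{eq:dual}
\|P_u\|^2\le(1+o(1))\,\mathcal E(u).
\end{equation}
Let $\eta$ be smooth, equal to $0$ for $|\Phi|\le r_1$ and to $1$ for $|\Phi|\ge r_2$. For $P$ of degree at most $d$, the Stokes and residue formulas give $2\int(v-v_1)g_P\bar\partial\eta\,dx=\langle P_u,P\rangle$. Since $|g_P|\le e^{C\log^2h}\|P\|$ on the support of $\nabla\eta$,
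\begin{equation}\label{eq:pair}
\langle P_u,P\rangle=2\int_{\Om_2}v\,g_P\,\bar\partial\eta\,dx+\cO(h^\infty)\mathcal E(u)^{1/2}\|P\| .
\end{equation}
Define a Lipschitz function on $\overline\Om$ by
\[
Y=\begin{cases}\eta g_Pe^{\varphi/h}&\text{in }\Om_2,\\[2pt] g_P(s,0)\,e^{-\varrho(s)t/h}\,\chi(h^{-3/4}t)&\text{in }\Om_1,\ 0\le s\le L,\end{cases}
\]
and by $0$ elsewhere. Since $u$ vanishes on $\partial\Om$, we have $\int Y\cD u=\int u\,\cD^{\rm t}Y$. By \eqref{eq:D2}, this reads
\[
2h\int_{\Om_2}v\,g_P\,\bar\partial\eta=\int_{\Om_1}u\,\cD^{\rm t}Y-\int_\Om Y\,\cD u .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\Big|2\int_{\Om_2}v\,g_P\,\bar\partial\eta\Big|^2\le\mathcal E(u)\Big(\frac{\|Y\|^2}{h^2}+\frac{\|\cD^{\rm t}Y\|^2_{L^2(\Om_1)}}{(1-a)h^3}\Big).
\end{equation}

By \eqref{eq:D1}, the main term of $\cD^{\rm t}Y$ in $\Om_1$ has modulus $2\varrho|Y|$. The other terms are estimated as in the upper bound. So (a)--(c) yield
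\begin{align*}
\frac{\|Y\|^2}{h^2}&=\int_\Sigma\frac{|g_P|^2}{2h\varrho}\,ds+o(1)\|P\|^2,\\
\frac{\|\cD^{\rm t}Y\|^2_{L^2(\Om_1)}}{(1-a)h^3}&=\int_\Gamma\frac{2\varrho\,|g_P|^2}{(1-a)h^2}\,ds+o(1)\|P\|^2 .
\end{align*}
In the first line, the two layers along $\Gamma$ belong to the remainder. Indeed their weight $1/(h\varrho)$ is smaller than $1/W_h$ by a factor $\cO(h\varrho^{-2})$, which is $o(1)$ for $r\ge h^\delta$.

By \eqref{eq:W} and \eqref{eq:mod}, the bracket in \eqref{eq:cs} is at most $(1+o(1))\|P\|^2$. Taking $P=P_u$ in \eqref{eq:pair} proves \eqref{eq:dual}.

\emph{Step 3. Conclusion.} In the span of the first $n$ eigenfunctions of $\mathcal P_h$, choose $u\ne0$ such that $P_u$ is orthogonal to the first $n-1$ eigenfunctions of $\mathfrak b$. By \eqref{eq:mass}, \eqref{eq:dual} and \eqref{eq:sig},
\[
\|u\|^2\le(1+o(1))\,\sigma_n(h)\,\mathcal E(u)\le(1+o(1))\,\sigma_n(h)\,(\lambda_n(h)-ah)\|u\|^2 .
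\]
This proves the first part of Theorem~\ref{thm:C}.

\subsection{A non-degenerate minimum}
Choose $\Phi$ with $\Phi(x_0)=0$ and $\Phi'(x_0)=1/R_0$. Let $Q_j$ be the monic holomorphic orthogonal polynomials for the weight $e^{-\operatorname{Hess}\varphi(x_0)(y,y)}$ on $\mathbb C$. They are the Wick powers of $y$ for this Gaussian. Its mass is $\pi\Delta_0^{-1/2}$, and the mean of $|y|^2$ is $a/(2\Delta_0)$, because the Hessian has trace $a$. So the squared norm of $Q_j$ is
\[
n_j=\pi\Delta_0^{-1/2}\,j!\,\big(a/(2\Delta_0)\big)^j .
\]
The monic polynomials $\hat P_j(z)=(\eps/R_0)^jQ_j(R_0z/\eps)$ tend to $z^j$ as $h\to0$. Put $\Xi=|O(x_0)|^2e^{-2\varphi_{\min}/h}$ and substitute $x=x_0+\eps y$. We have $|O(x)/O(x_0)|=\exp\cO(\eps|\log h|\,|y|)$. Laplace's method therefore gives, uniformly in the coefficients $\alpha_j$ and in $P$,
\[
\mathfrak b\Big(\sum_{j<n}\alpha_j\hat P_j\Big)=(1+o(1))\,\Xi\sum_{j<n}h^{j+1}R_0^{-2j}n_j|\alpha_j|^2,\qquad\mathfrak b(z^nP)\le C\,\Xi\,h^{n+1}\|P\|^2 .
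\]
For a lower bound on $\sigma_n$, we use the polynomials of degree less than $n$. For an upper bound, we use the subspace of functions $\alpha\hat P_{n-1}+z^nP$, which has codimension $n-1$. Both give
\[
\sigma_n(h)\sim\frac{\Xi}{2\pi}\,h^nR_0^{-2(n-1)}n_{n-1}.
\]
Since $\Xi=R_0^{-1}h^{-1-\omega(x_0)}e^{-\omega_0(x_0)}e^{-2\varphi_{\min}/h}$, this is \eqref{eq:C}. The proof of Theorem~\ref{thm:C} is complete. \qed

\appendix
\section{Frenet coordinates and gauges}\label{app}

Let $\mathbf m(s)$ be the arc length parametrization of $\Gamma$, oriented so that the tangent $\mathbf t=\mathbf m'$ and the normal $\nu$ form a direct frame. Then $\mathbf t'=k\nu$. For $|t|<t_0$ with $t_0$ small, the map $(s,t)\mapsto\mathbf m(s)+t\nu(s)$ defines coordinates near $\Gamma\cap\overline\Om$, with Jacobian $\mathfrak a=1-tk(s)$. For $u$ supported there,
\[
\mathcal Q_h(u)=\iint\big(\mathfrak a^{-2}|(h\partial_s-i\tilde F_1)u|^2+|(h\partial_t-i\tilde F_2)u|^2\big)\,\mathfrak a\,ds\,dt,
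\]
where $\tilde F_1=\mathfrak a\,\Fb\cdot\mathbf t$ and $\tilde F_2=\Fb\cdot\nu$. For $a<0$ we use the gauge $\tilde F_1=-b_a(t)(t-\frac12t^2k)$, $\tilde F_2=0$; see \cite[Appendix~A]{AHK}.

For $0\le a<1$, let $\varphi$ and $\varrho$ be as in the introduction; both vanish when $a=0$. Extend $\varrho(s)$ by zero outside $[0,L]$. On the simply connected set $\Om_2\cup(\Om\cap\{0\le t<t_0\})$ we take
\begin{equation}\label{eq:gauge}
\Fb=(-\partial_2\varphi,\partial_1\varphi)\ \text{ in }\Om_2,\qquad\tilde F_1=-\varrho(s)-t+\tfrac12t^2k,\quad\tilde F_2=0\ \text{ for }t>0 .
\end{equation}
The tangential components agree on $\Gamma$. So this bounded potential has the prescribed curl in the sense of distributions, and differs from the original one by a gradient. All trial and test functions in Sections~\ref{sec:wall} and \ref{sec:pos} are supported in the closure of this set.

Let $\bar\partial=\frac12(\partial_1+i\partial_2)$ and $\cD=2h\bar\partial-i(F_1+iF_2)$. Integration by parts gives
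\begin{equation}\label{eq:pauli}
\mathcal Q_h(u)=\|\cD u\|^2+h\int_\Om(\operatorname{curl}\Fb)|u|^2dx\qquad(u\in H^1_0(\Om)).
\end{equation}
The transpose of $\cD$ is $\cD^{\rm t}=-2h\bar\partial-i(F_1+iF_2)$. In the gauge \eqref{eq:gauge}, we have in $\Om_2$
\begin{equation}\label{eq:D2}
\cD=2he^{-\varphi/h}\,\bar\partial\,e^{\varphi/h},\qquad\cD^{\rm t}=-2he^{\varphi/h}\,\bar\partial\,e^{-\varphi/h}.
\end{equation}
For $t>0$, with $\mathbf t$ regarded as a unit complex number,
\begin{equation}\label{eq:D1}
\begin{aligned}
\cD&=i\mathbf t\big(h\partial_t+\mathfrak a^{-1}(\varrho+t-\tfrac12t^2k-ih\partial_s)\big),\\
\cD^{\rm t}&=i\mathbf t\big(-h\partial_t+\mathfrak a^{-1}(\varrho+t-\tfrac12t^2k+ih\partial_s)\big).
\end{aligned}
\end{equation}

\end{document}
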